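\documentclass[11pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BF}{\mathbb F}
\newcommand{\Sk}{\mathcal S}
\newcommand{\CM}{\mathcal M}
\newcommand{\CB}{\mathcal B}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[The Kauffman polynomial at roots of unity]
{Infinite families of knots and the\\ Kauffman polynomial at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  There are infinitely many knots with the same HOMFLY-PT polynomial,
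  but it is not known whether the same is true of the Kauffman
  polynomial $D(a,z)$.  Kanenobu recently found an infinite family on
  which both the HOMFLY-PT polynomial and the $Q$-polynomial are
  constant; the latter is the specialization of $D$ at $a=\sqrt{-1}$.
  We show that $\sqrt{-1}$ can be replaced by any finite set of roots of
  unity, with $z$ remaining a free variable.  More generally, writing
  $z=q-q^{-1}$, we construct infinite families of ribbon knots whose
  Kauffman polynomials agree modulo any product of cyclotomic
  polynomials in $a$ and in $q$, with arbitrary multiplicities, apart
  from the factors of $a^2-1$ and $q^4-1$.  The knots in each family
  also share their HOMFLY-PT polynomial and their Vassiliev invariants
  up to any given order.  The problem for the full two-variable
  polynomial is not settled here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
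\label{sec.intro}

Shortly after the discovery of the Jones and HOMFLY-PT polynomials,
Kanenobu showed that neither determines a knot even up to finite
ambiguity \cite{Ka1}.  His knots contain two twist regions, and adding
full twists to one while removing them from the other leaves both
polynomials unchanged.  This construction has been generalized several
times, for instance by Watson, who also treated Khovanov homology
\cite{Wa}, and by Matsushima \cite{Ma}.  The Kauffman polynomial
\cite{Kf} has proved harder to fool.  It takes the same value on
arbitrarily large finite sets of knots, even of 2-bridge knots
\cite{Ka3}, but the following question is open; see \cite[Sec.~4]{I} for
a discussion of the difficulty.

\begin{question}\label{q.main}
  Are there infinitely many knots with the same Kauffman polynomial?
\end{question}

Here, we answer this question for a large class of specializations of
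the Kauffman polynomial.  We begin by fixing conventions.  We use the
Dubrovnik form $D_K(a,z)\in\BZ[a^{\pm1},z^{\pm1}]$, which differs from
Kauffman's $F_K$ by multiplying the variables by square roots of $-1$,
and we write
\[
  z=q-q^{-1}.
\]
For a knot $K$, there are no negative powers of $z$ in $D_K$, and so
$D_K\in\BZ[a^{\pm1},q^{\pm1}]$.  At $a=\pm1$ this polynomial is
identically $1$.  At $a=\sqrt{-1}$ it becomes the $Q$-polynomial of
Brandt-Lickorish-Millett and Ho \cite{BLM}, after rescaling $z$.

Question~\ref{q.main} is known to have a positive answer for the
$Q$-polynomial.  Miyazawa found knots and links with trivial
$Q$-polynomial \cite{Mi}.  Recently, Kanenobu constructed infinitely
many knots with the same HOMFLY-PT and $Q$-polynomials \cite{Ka2}; they
are distinguished by their Kauffman polynomials.  The situation is
summarized in Table~\ref{table.main}.

\begin{table}[htb]
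  \begin{tabular}{l|l}
    Constant on an infinite family of knots & Source \\[3pt] \hline \\[-9pt]
    HOMFLY-PT polynomial & \cite{Ka1} \\
    HOMFLY-PT and $D(\sqrt{-1},z)$ & \cite{Ka2} \\
    HOMFLY-PT and $D(\zeta,z)$, for all $\zeta$ with $\zeta^d=1$
      & Corollary~\ref{cor.roots} \\
    HOMFLY-PT and $D$ modulo cyclotomic factors in $a$ and $q$
      & Theorem~\ref{thm.main} \\
    The two-variable polynomial $D(a,z)$ & open
  \end{tabular}

  \vspace{0.3cm}

  \caption{Infinite families and the Kauffman polynomial.}
  \label{table.main}
\end{table}

Let $\Phi_d$ denote the $d$-th cyclotomic polynomial.  Our main result
is

\begin{theorem}\label{thm.main}
  Let $k\geq0$, and let $f\in\BZ[a,q]$ be a product of polynomials of
  the form $\Phi_d(a)$ with $d\nmid 2$ and $\Phi_d(q)$ with $d\nmid 4$,
  where repeated factors are allowed.  Then there is an infinite set of
  ribbon knots, each of bridge number at most $3$, such that:
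  \begin{enumerate}
  \item They have the same HOMFLY-PT polynomial.
  \item They have the same Vassiliev invariants of order at most $k$.
  \item Their Kauffman polynomials are pairwise distinct, but are all
    congruent modulo $f$ in $\BZ[a^{\pm1},q^{\pm1}]$.
  \end{enumerate}
\end{theorem}

Since $D_K(\pm1,z)=1$, this has the following consequence, for which
Section~\ref{sub.examples} gives completely explicit examples.

\begin{corollary}\label{cor.roots}
  For every $d\geq1$, there are infinitely many knots with the same
  HOMFLY-PT polynomial and with the same polynomial $D(\zeta,z)$ for
  every $d$-th root of unity $\zeta$.
\end{corollary}

As part (3) of the theorem makes plain, these results fall short of
answering Question~\ref{q.main}.  Indeed, we use the two-variable
polynomial to tell our knots apart.

We now describe the method.  As in \cite{Ka1,Wa}, we twist two bands of
a ribbon knot in opposite directions.  For the HOMFLY-PT polynomial,
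this has no effect because the skein module of a band has rank two.  For
the Kauffman polynomial the rank is three, and the twisting is usually
detected.  The resulting error lies in a submodule $\CM$ of the skein
module of a ball with six marked points, on which two particular braids
satisfy \emph{quadratic} relations.  One of these relations comes from
the symmetry of the skein module of a 2-string tangle that is
responsible for the invariance of the Kauffman polynomial under Conway
mutation \cite{Li}.  Because of the quadratic relations, powers of the
two braids act on $\CM$ as scalars modulo cyclotomic polynomials.  We
insert such braids into a family of knots in which the twisting can be
undone by an isotopy.  This destroys the isotopy, but the polynomial
does not notice modulo $f$.  To combine different factors of $f$, we use
the standard fact that the commutator of two congruence subgroups lies
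in the congruence subgroup of the product ideal.

\section{The topology of the knots}
\label{sec.topology}

This section constructs the knots and records the isotopies that we will
need.  It also shows that the members of each family are ribbon and have
the same HOMFLY-PT polynomial.

We work with unoriented tangles in the lower half-space, with six
endpoints numbered from left to right, and with the blackboard framing.
The generators $\sigma_1,\dots,\sigma_5$ of the braid group $B_6$ act on
such tangles by stacking on top.  So does the tangle $e_i$, which has a
cup and a cap in positions $i$ and $i+1$.

Given tangles $X$ and $Y$, let $X\cup Y$ be the link obtained by
rotating $X$ through angle $\pi$ in the plane of the diagram and placing
it on top of $Y$.  As framed links, we have $X\cup Y=Y\cup X$ and
\begin{equation}\label{eq.adjoint}
  X\cup\sigma_iY=\sigma_{6-i}X\cup Y,
  \qquad
  X\cup e_iY=e_{6-i}X\cup Y .
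\end{equation}

Let $U$ and $C$ be the crossingless tangles whose arcs join the
endpoints in the pairs
\[
  U:\ \{1,4\},\ \{2,3\},\ \{5,6\},
  \qquad\qquad
  C:\ \{1,2\},\ \{3,4\},\ \{5,6\}.
\]
Let $h=\sigma_4\sigma_3^2\sigma_4$, the braid in which strand $5$ goes
once around strands $3$ and $4$.  It commutes with $\sigma_1$,
$\sigma_3$ and $e_1$.  Our basic tangle is
\[
  L=hU .
\]
Thus $L$ consists of a band running from the endpoints $1,2$ to the
endpoints $3,4$, together with an arc from $5$ to $6$ that is hooked
around this band.

\begin{lemma}\label{lem.L}
  As framed tangles, $\sigma_1L=\sigma_3L$ and $e_1L=C$.  Consequently,
  for any tangle $Y$,
  \[
    L\cup\sigma_5Y=L\cup\sigma_3Y
    \qquad\text{and}\qquad
    L\cup e_5Y=C\cup Y .
  \]
\end{lemma}

\begin{proof}
  Sliding a crossing along the band gives $\sigma_1U=\sigma_3U$, and $h$
  commutes with both generators.  Next, $e_1L=he_1U=hC$.  This equals
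  $C$, because strand $5$ can be pulled off the arc joining $3$ and $4$.
  The last statement follows from \eqref{eq.adjoint}.
\end{proof}

\subsection{The families}
\label{sub.families}

Consider the pure braids
\[
  x=(\sigma_1\sigma_2)^3
  \qquad\text{and}\qquad
  y=\sigma_3^2 .
\]
The first is the full twist on strands $1,2,3$.  Let $G\subset B_6$ be
the group generated by $x$ and $y$.  Every element of $G$ commutes with
$\sigma_1$, $\sigma_5$, $e_1$ and $e_5$.

\begin{definition}\label{def.knots}
  For $g\in G$ and even integers $m$ and $n$, set
  \[
    K_g(m,n)=L\cup\sigma_1^m\sigma_5^n\,g\,L .
  \]
\end{definition}

All the braids involved are pure, so the endpoints are visited in the
cyclic order $1,4,5,6,3,2$.  Thus $K_g(m,n)$ is a knot, and it is
presented in 3-bridge position.  Strands $1$ and $2$ are oppositely
oriented, as are strands $5$ and $6$.  In particular, the writhe of the
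diagram of $K_g(m,-m)$ does not depend on $m$.

The families we want are $\{K_g(m,-m)\}_{m\in2\BZ}$ for suitable $g$.
When $g$ is trivial, the family consists of a single knot:

\begin{lemma}\label{lem.trivial}
  As framed knots, $K_1(m,-m)=K_1(0,0)$ for all even $m$.
\end{lemma}

\begin{proof}
  Applying Lemma~\ref{lem.L} first to the lower copy of $L$ and then to
  the upper one, we get
  \[
    L\cup\sigma_5^{-m}\sigma_1^mL
    =L\cup\sigma_5^{-m}\sigma_3^mL
    =L\cup\sigma_3^{-m}\sigma_3^mL
    =L\cup L. \qedhere
  \]
\end{proof}

\subsection{The HOMFLY-PT polynomial}
\label{sub.homfly}

The argument in this short section is Kanenobu's \cite{Ka1}.  We
normalize the HOMFLY-PT polynomial by $v^{-1}P_+-vP_-=zP_0$ and
$P(\text{unknot})=1$.

\begin{proposition}\label{prop.homfly}
  Each $K_g(m,n)$ is a ribbon knot, and
  \[
    P\bigl(K_g(m,n)\bigr)-1=v^{-m-n}\Bigl(P\bigl(K_g(0,0)\bigr)-1\Bigr).
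  \]
  In particular, $P\bigl(K_g(m,-m)\bigr)$ does not depend on $m$.
\end{proposition}

\begin{proof}
  Framings play no role here, so we ignore them.  Each of $x$, $y$,
  $\sigma_1$ and $\sigma_5$ then fixes $C$.  So does the full twist on
  strands $4,5,6$, which is the rotated image of $x$.

  Replace the twist region $\sigma_1^m$ by $e_1$.  By
  Lemma~\ref{lem.L}, the result is
  \[
    L\cup\sigma_5^ng\,e_1L=L\cup\sigma_5^ngC=L\cup C .
  \]
  If instead we replace $\sigma_5^n$ by $e_5$, we get
  $C\cup\sigma_1^mgL=C\cup L$, which is the same link.  To identify it,
  let $U'$ be the crossingless tangle with arcs $\{1,2\}$, $\{3,6\}$ and
  $\{4,5\}$.  Then $C=e_5U'$, and so $L\cup C=C\cup U'$ is the
  2-component unlink.  Hence $K_g(m,n)$ is obtained from this unlink by
  attaching one band, and is ribbon.

  In either twist region the strands are oppositely oriented, so each
  $\sigma_i$ is a negative crossing whose oriented smoothing is $e_i$.
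  The unlink has polynomial $(v^{-1}-v)/z$.  Therefore
  \[
    v^{-1}P\bigl(K_g(m,n)\bigr)-vP\bigl(K_g(m+2,n)\bigr)=v^{-1}-v .
  \]
  That is, increasing $m$ by $2$ multiplies $P-1$ by $v^{-2}$.  The same
  holds for $n$, and the formula follows.
\end{proof}

\begin{remark}
  Hedden and Watson showed that adding full twists to the band of a band
  sum of two unknots does not change knot Floer homology
  \cite[Thm.~1]{HW}.  By the proof just given, this applies to both of
  our bands.  So the knots in Theorem~\ref{thm.main} also have the same
  knot Floer homology.
\end{remark}

\section{Behavior of the Kauffman polynomial}
\label{sec.kauffman}

In this section, we determine how $D$ varies along the family
$K_g(m,-m)$ and prove the results stated in the introduction.

\subsection{The skein module}
\label{sub.skein}

Set $R=\BZ[a^{\pm1},q^{\pm1},z^{-1}]$ and $\BF=\BQ(a,q)$.  Let $\Sk$ be
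the $R$-module spanned by framed tangles with six endpoints, modulo the
local relations
\[
  \sigma_i-\sigma_i^{-1}=z(1-e_i),
  \qquad
  \sigma_ie_i=e_i\sigma_i=a^{-1}e_i,
\]
and the relation that a trivial circle contributes the factor
$\delta=1+(a-a^{-1})/z$.  In particular, a positive curl contributes the
factor $a$.

These relations define an invariant $\Lambda$ of framed links,
normalized to be $1$ on the 0-framed unknot.  If $K$ has a diagram of
writhe $w$, then $D_K=a^{-w}\Lambda$.  Setting
$\pair XY=\Lambda(X\cup Y)$ defines a symmetric $R$-bilinear form on
$\Sk$.

Let $\CB$ be the Birman-Murakami-Wenzl algebra on three strands, and
call its braid generators $s_1$ and $s_2$.  Bending strands identifies
$\Sk$ with $\CB$.  Under this identification, $\sigma_1$ and $\sigma_2$
act as left multiplication by $s_1$ and $s_2$, while $\sigma_5$ and
$\sigma_4$ act as right multiplication by $s_1$ and $s_2$.  We use the
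following standard facts; see \cite{BW,MW,We}.

\begin{enumerate}
\item[(S1)] The module $\Sk$ is free of rank $15$.  The skein module of
  a ball with four marked points is the corresponding algebra on two
  strands, which is commutative.  Over $\BF$, the generator $\sigma$ of
  the latter has three simple eigenvalues $q$, $-q^{-1}$ and $a^{-1}$,
  and $e/\delta$ is the projection onto the last eigenspace.

\item[(S2)] The algebra $\CB\otimes\BF$ is split semisimple, with four
  irreducible representations.  In these, the eigenvalues of $s_1$ and
  the scalar by which the full twist $(s_1s_2)^3$ acts are as follows:
  \[
    \begin{array}{c|cccc}
      \text{dimension} & 1 & 1 & 2 & 3\\ \hline
      s_1 & q & -q^{-1} & q,\ -q^{-1} & q,\ -q^{-1},\ a^{-1}\\
      (s_1s_2)^3 & q^6 & q^{-6} & 1 & a^{-2}
    \end{array}
  \]

\item[(S3)] The form $\pair{\cdot}{\cdot}$, which is a multiple of the
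  trace form of the Markov trace, is nondegenerate over $\BF$.
\end{enumerate}

\subsection{Two quadratic relations}
\label{sub.quadratic}

The effect of twisting the two bands in opposite directions is confined
to the submodule
\[
  \CM=(\sigma_1-\sigma_5)\Sk .
\]
Indeed, as $\sigma_1$ and $\sigma_5$ commute, the operator
$\sigma_1^m\sigma_5^{-m}-1$ is a multiple of $\sigma_1-\sigma_5$.  Hence
\begin{equation}\label{eq.error}
  \varepsilon_m:=(\sigma_1^m\sigma_5^{-m}-1)L
  \quad\text{lies in }\CM .
\end{equation}
The group $G$ preserves $\CM$.  If $w$ is the common writhe of the
diagrams $K_g(m,-m)$, then
\begin{equation}\label{eq.difference}
  D_{K_g(m,-m)}-D_{K_g(0,0)}=a^{-w}\pair{L}{g\,\varepsilon_m}.
\end{equation}
In this notation, Lemma~\ref{lem.trivial} says that
\begin{equation}\label{eq.vanish}
  \pair{L}{\varepsilon_m}=0 .
\end{equation}

On all of $\Sk$, the minimal polynomials of $x$ and $y$ have degrees
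four and three.  On $\CM$, both degrees drop:

\begin{lemma}\label{lem.quadratic}
  On $\CM$, we have
  \[
    (x-1)(x-a^{-2})=0
    \qquad\text{and}\qquad
    (y-q^2)(y-q^{-2})=0 .
  \]
\end{lemma}

\begin{proof}
  Since $\Sk$ is free, we can check the first relation over $\BF$.  The
  operator $\sigma_1-\sigma_5$ is the commutator with $s_1$ on $\CB$.
  It therefore kills the two 1-dimensional summands of $\CB\otimes\BF$
  and preserves the other two.  By (S2), the full twist $x$ acts on
  those two summands by $1$ and by $a^{-2}$.

  For the second relation, note that a tangle of the form $e_3Y$
  consists of a trivial arc joining $3$ to $4$ and a 2-string tangle
  with endpoints $1,2,5,6$.  On the skein module of the latter,
  $\sigma_1$ and $\sigma_5$ act as left and right multiplication by a
  crossing, and these agree by (S1).  This is the symmetry of 2-string
  tangles used in \cite{Li} to prove mutation invariance.  Thus
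  \[
    e_3(\sigma_1-\sigma_5)=(\sigma_1-\sigma_5)e_3=0,
  \]
  so that $e_3$ kills $\CM$.  The skein relation on $\CM$ now reads
  $\sigma_3-\sigma_3^{-1}=z$, that is,
  $(\sigma_3-q)(\sigma_3+q^{-1})=0$.  The relation for $y=\sigma_3^2$
  follows.
\end{proof}

\begin{definition}\label{def.congruence}
  For an ideal $I\subset R$, let $G(I)$ be the set of $g\in G$ for which
  there is a unit $u\in R$ with $(g-u)\CM\subset I\CM$.
\end{definition}

This is a normal subgroup of $G$, being the preimage of a central
subgroup of the automorphism group of $\CM/I\CM$.

\begin{proposition}\label{prop.congruence}
  Let $I$ and $J$ be ideals of $R$.
  \begin{enumerate}
  \item If $g\in G(I)$, then $D_{K_g(m,-m)}\equiv D_{K_g(0,0)}$ modulo
    $I$ for all even $m$.
  \item The commutator subgroup $[G(I),G(J)]$ lies in $G(IJ)$.
  \item If $d\nmid2$, then $x^d\in G\bigl(\Phi_d(a)R\bigr)$.  If
    $d\nmid4$, then $y^d\in G\bigl(\Phi_d(q)R\bigr)$.
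  \end{enumerate}
\end{proposition}

\begin{proof}
  For (1), choose a unit $u$ with $(g-u)\CM\subset I\CM$.  By
  \eqref{eq.error} and \eqref{eq.vanish},
  \[
    \pair{L}{g\,\varepsilon_m}=\pair{L}{(g-u)\varepsilon_m}\in I .
  \]
  Now apply \eqref{eq.difference}.

  For (2), let $g\in G(I)$ and $g'\in G(J)$, with corresponding units
  $u$ and $u'$.  The operator
  \[
    gg'-g'g=(g-u)(g'-u')-(g'-u')(g-u)
  \]
  maps $\CM$ into $IJ\CM$.  Hence so does $g^{-1}g'^{-1}gg'-1$.

  Finally, Lemma~\ref{lem.quadratic} gives the following identities on
  $\CM$:
  \begin{align}
    x^d-1&=\bigl(1+a^{-2}+\dots+a^{-2(d-1)}\bigr)(x-1),
      \label{eq.xpower}\\
    y^d-q^{2d}&=q^{2(d-1)}\bigl(1+q^{-4}+\dots+q^{-4(d-1)}\bigr)(y-q^2).
      \notag
  \end{align}
  The first sum vanishes when $a^d=1$ and $a^2\neq1$, and the second
  when $q^d=1$ and $q^4\neq1$.  They are thus divisible by $\Phi_d(a)$
  and $\Phi_d(q)$ respectively, which proves (3).
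\end{proof}

\subsection{Distinguishing the knots}
\label{sub.distinguish}

In view of Lemma~\ref{lem.trivial}, we must still show that $g$ can be
chosen so that the family is infinite.  Throughout this section we work
over $\BF$, and continue to write $\Sk$ for $\Sk\otimes\BF$.

The commuting operators $\sigma_1$ and $\sigma_5$ are diagonalizable.
Let $\Sk_{\mu,\nu}$ be the subspace on which they act by $\mu$ and $\nu$
respectively, and let $L_{\mu,\nu}$ be the component of $L$ in it.  Each
$\Sk_{\mu,\nu}$ is preserved by $G$ and by $\sigma_3$.

\begin{lemma}\label{lem.components}
  If $\{\mu,\nu\}=\{q,-q^{-1}\}$, then $L_{\mu,\nu}\neq0$.
\end{lemma}

\begin{proof}
  We first claim that
  \begin{equation}\label{eq.flip}
    \sigma_5hU=a^{-1}h^{-1}U .
  \end{equation}
  The full twist on strands $3,4,5,6$ equals
  $\sigma_3^2\cdot h\cdot\sigma_5h\sigma_5$.  It also equals
  $\sigma_3^2\sigma_5^2\beta$, where $\beta$ is the braid in which the
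  pair $5,6$ goes once around the pair $3,4$.  As $U$ has a trivial arc
  joining $5$ and $6$, we have $\beta U=U$ and $\sigma_5U=a^{-1}U$.
  Comparing the two expressions gives $h\sigma_5h\sigma_5U=a^{-2}U$,
  which proves \eqref{eq.flip}.

  Now we use a second identification of $\CB$ with $\Sk$, in which an
  element of $\CB$ is applied to $U$ along strands $3,4,5$.  This is
  again an isomorphism given by bending strands.  Here $\sigma_1$ acts
  as right multiplication by $s_1$, and $h^{\pm1}U$ corresponds to
  $j^{\pm1}$, where
  \[
    j=s_2s_1^2s_2=(s_1s_2)^3s_1^{-2}.
  \]
  Let $p$ be the projection of $\Sk$ onto the $\mu$-eigenspace of
  $\sigma_1$.  It corresponds to right multiplication by the
  $\mu$-idempotent $\pi$ of $s_1$, which commutes with $j$.

  Suppose that $L_{\mu,\nu}=0$.  Then $pL=L_{\mu,\mu}+L_{\mu,a^{-1}}$,
  and so $(\sigma_5-\mu)pL$ lies in $\Sk_{\mu,a^{-1}}=p\,e_5\Sk$.  By
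  (S1), this space is 1-dimensional, and it is spanned by $pU$.  Hence
  \eqref{eq.flip} gives a scalar $c$ with
  \[
    \bigl(a^{-1}j^{-1}-\mu j-c\bigr)\pi=0 \quad\text{in }\CB\otimes\BF .
  \]
  This says that $j$ has at most two eigenvalues on the image of $\pi$.
  But by (S2), $s_1$ has the eigenvalue $\mu$ in three of the
  irreducible representations.  On the corresponding eigenvectors, $j$
  acts by
  \[
    \mu^4,\qquad \mu^{-2},\qquad a^{-2}\mu^{-2},
  \]
  which are distinct.  This contradiction proves the lemma.
\end{proof}

Set $W=\Sk_{q,-q^{-1}}$.  By (S2), it meets each of the two larger
summands of $\CB\otimes\BF$ in a line.  So $W$ is 2-dimensional, and $x$
has the eigenvalues $1$ and $a^{-2}$ on it.  Let $\ell\subset W$ be the
line spanned by $L_{q,-q^{-1}}$.

\begin{lemma}\label{lem.W}
  The following hold on $W$.
  \begin{enumerate}
  \item The functional $\varphi=\pair{L}{\cdot}$ has kernel exactly
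    $\ell$.
  \item The operator $\sigma_3$ has the eigenvalues $q$ and $-q^{-1}$,
    and $\ell$ is its $q$-eigenspace.
  \item The operators $x$ and $y$ have no common eigenvector, even after
    extending scalars.
  \item The image of $G$ in $\PGL(W)$ is Zariski dense.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By \eqref{eq.adjoint} and (S3), the form pairs $\Sk_{\mu,\nu}$
  perfectly with $\Sk_{\nu,\mu}$, and trivially with the other
  summands.  Since $L_{-q^{-1},q}\neq0$ by Lemma~\ref{lem.components},
  the functional $\varphi$ is nonzero on $W$.

  By Lemma~\ref{lem.L}, we have $\sigma_3L=\sigma_1L$, so $\sigma_3$
  acts on $\ell$ by $q$.  The same lemma shows that
  $\varphi\circ\sigma_3=\varphi\circ\sigma_5=-q^{-1}\varphi$ on $W$.  As
  $q\neq-q^{-1}$, it follows that $\varphi$ vanishes on $\ell$.  This
  proves (1) and (2).

  For (3), consider the full twist on strands $1,2,3,4$, which is
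  \[
    x\cdot\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3
    =(x\sigma_3)^2\sigma_1^{-2}.
  \]
  Rotating the ball shows that giving a full twist to a disc containing
  the first four endpoints has the same effect on a framed tangle as
  giving a full twist to a disc containing the last two.  Each such
  twist also adds a curl to every strand through the disc.  Hence
  $a^4(x\sigma_3)^2\sigma_1^{-2}=a^2\sigma_5^2$ on $\Sk$, and so
  \[
    (x\sigma_3)^2=a^{-2}\quad\text{on }W .
  \]
  By (2), the operators $y$ and $\sigma_3$ have the same eigenvectors.
  A common eigenvector of $x$ and $\sigma_3$ would give
  $(\xi\eta)^2=a^{-2}$ for some $\xi\in\{1,a^{-2}\}$ and
  $\eta\in\{q,-q^{-1}\}$, which is impossible.

  For (4), the eigenvalue ratios of $x$ and $y$ on $W$ are $a^2$ and
  $q^4$, and neither is a root of unity.  So the identity component of
  the closure of $G$ contains two maximal tori of $\PGL(W)$, which by
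  (3) have no common fixed point on the projective line.  Every proper
  connected algebraic subgroup of $\PGL_2$ is solvable, and hence fixes
  a point.  Therefore the closure is all of $\PGL(W)$.
\end{proof}

\begin{proposition}\label{prop.distinct}
  If $g\in G$ does not preserve $\ell$, then the knots $K_g(m,-m)$ have
  infinitely many different Kauffman polynomials.
\end{proposition}

\begin{proof}
  Writing $m=2r$ and decomposing $L$, we get
  \[
    \Lambda\bigl(K_g(2r,-2r)\bigr)
    =\sum_{\mu,\nu}\bigl(\mu^2/\nu^2\bigr)^{r}\pair{L}{gL_{\mu,\nu}} .
  \]
  The only pair with $\mu^2/\nu^2=q^4$ is $(q,-q^{-1})$.  Its
  coefficient is $\varphi(gL_{q,-q^{-1}})$, which is nonzero by
  Lemma~\ref{lem.W}(1).  So this is a linear recurrence sequence in
  $r\in\BZ$ whose minimal recurrence has $q^4$ as a characteristic root.

  If the sequence took only finitely many values, it would be periodic,
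  and all its characteristic roots would be roots of unity.  Hence it
  takes infinitely many values.  The writhe is constant, so the same is
  true of $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}
\label{sub.proof}

Call a normal subgroup of $G$ \emph{large} if it contains an element
that does not act on $W$ as a scalar.  By Lemma~\ref{lem.W}(4), the
closure of the image of a normal subgroup is normal in $\PGL(W)$, which
is simple.  So a large subgroup has Zariski dense image.  This has two
consequences.  First, a large subgroup contains an element that does not
preserve $\ell$.  Second, if $N$ and $N'$ are large then so is $[N,N']$,
since two dense subgroups of $\PGL(W)$ cannot commute.

Write $f=f_1\cdots f_t$, where each $f_i$ is one of the allowed
cyclotomic polynomials.  By Proposition~\ref{prop.congruence}(3), the
group $G(f_iR)$ contains a positive power of $x$ or of $y$.  No such
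power is a scalar on $W$, and so $G(f_iR)$ is large.  Define
\[
  N_0=\gamma_{k+1}(G)
  \qquad\text{and}\qquad
  N_i=[N_{i-1},G(f_iR)]\quad\text{for }1\leq i\leq t,
\]
where $G=\gamma_1(G)\supset\gamma_2(G)\supset\cdots$ is the lower
central series.  Each $N_i$ is large.  Moreover,
Proposition~\ref{prop.congruence}(2) and induction give
\[
  N_t\subset\gamma_{k+1}(G)\cap G(fR).
\]

Choose $g\in N_t$ that does not preserve $\ell$.  By
Proposition~\ref{prop.distinct}, there is an infinite set of even
integers $m$ for which the knots $K_g(m,-m)$ have pairwise distinct
Kauffman polynomials.  These knots have bridge number at most $3$.  By
Proposition~\ref{prop.homfly}, they are ribbon and have the same
HOMFLY-PT polynomial.

By Proposition~\ref{prop.congruence}(1), the difference of any two of
their Kauffman polynomials lies in $fR$.  It also lies in
$\BZ[a^{\pm1},q^{\pm1}]$.  This ring has unique factorization, and $f$
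is coprime to $z$, so the difference is divisible by $f$ there.

It remains to consider the Vassiliev invariants.  Stanford showed that
inserting a braid from the $(k+1)$-st term of the lower central series
of the pure braid group into a knot does not change its Vassiliev
invariants of order at most $k$ \cite{St}.  Since $G$ consists of pure
braids, this applies to $g$.  So these invariants agree for $K_g(m,-m)$
and $K_1(m,-m)$.  By Lemma~\ref{lem.trivial}, the latter knot does not
depend on $m$; the isotopy in that lemma respects the orientation in
which strand $1$ points upward, as $m$ is even.  This completes the
proof. \qed

\subsection{Explicit examples}
\label{sub.examples}

For Corollary~\ref{cor.roots} no commutators are needed, and we can
simply take $g=x^d$.  The knots are then
\[
  K_{d,m}=U\cup
  \bigl(\sigma_2\sigma_3^2\sigma_2\bigr)\,
  \sigma_1^{m}\sigma_5^{-m}\,(\sigma_1\sigma_2)^{3d}\,
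  \bigl(\sigma_4\sigma_3^2\sigma_4\bigr)\,U,
  \qquad m\in2\BZ .
\]
For fixed $d\geq1$, they have the same HOMFLY-PT polynomial by
Proposition~\ref{prop.homfly}.

On $W$, the operator $x^d$ has the same eigenvectors as $x$.  So
Lemma~\ref{lem.W}(2) and (3) show that it does not preserve $\ell$.  By
Proposition~\ref{prop.distinct}, the family therefore contains
infinitely many distinct knots.

Finally, \eqref{eq.difference}, \eqref{eq.vanish} and
\eqref{eq.xpower} give the exact formula
\[
  D_{K_{d,m}}-D_{K_{d,0}}
  =a^{w_1-w_d}\,\frac{1-a^{-2d}}{1-a^{-2}}\,
  \bigl(D_{K_{1,m}}-D_{K_{1,0}}\bigr),
\]
where $w_d$ is the writhe of the diagram $K_{d,m}$.  The last factor
vanishes at $a=\pm1$, and the middle one vanishes at all other $2d$-th
roots of unity.  This proves Corollary~\ref{cor.roots}, and in fact for
all $2d$-th roots of unity.  The case $d=2$ recovers the existence of
infinitely many knots with the same HOMFLY-PT and $Q$-polynomials, which
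is the theorem of \cite{Ka2}.

\end{document}
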